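\documentclass{amsart}

\usepackage{amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prb}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{re}[thm]{Remark}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\Wedge}{\bigwedge\nolimits}
\newcommand{\ELS}{\mathrm{ELS}}
\newcommand{\OLS}{\mathrm{OLS}}
\newcommand{\RBC}{\mathrm{RBC}}
\newcommand{\OBC}{\mathrm{OBC}}

\begin{document}

\title{The online basis conjecture in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bollen and Draisma proved an online version of Rota's basis conjecture
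over fields in which the signed count of Latin squares is non-zero. We
study fields in which that count vanishes. We prove the online
conjecture, and hence Rota's conjecture, in dimension $p+1$ over every
field of odd characteristic $p$. We also determine, for every $r$ and
every prime $p$, the exact power of $p$ that divides the signed count of
$1$-factorisations of all large $r$-regular bipartite graphs. This gives
a closed formula for a greatest common divisor that had been computed
for $r \leq 5$. The conjectures of Rota and of Alon and Tarsi remain
open in general.
\end{abstract}

\maketitle

\section{Background}

Let $K$ be a field and $V=K^n$. The following conjecture was published
in \cite{Huang94}.

\begin{conj}[Rota's basis conjecture, $\RBC_n(K)$]
If each row of an $n \times n$-array of vectors is a basis of $V$, then
the rows can be permuted internally so that each column is a basis too.
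\end{conj}

The \emph{online} version $\OBC_n(K)$, introduced by Bollen and Draisma
\cite{Bollen15}, requires each row to be permuted before the next one is
seen. The \emph{sign} of a Latin square is the product of the signs of
its rows and columns, and $\ELS(n)$ and $\OLS(n)$ count the squares of
order $n$ with sign $1$ and $-1$. Alon and Tarsi conjectured that these
numbers differ for even $n$ \cite{Alon92}. Drisko \cite{Drisko97} and
Glynn \cite{Glynn10} proved this for $n=p+1$ and $n=p-1$, respectively,
with $p$ an odd prime. The next theorem strengthens an offline result
from \cite{Huang94,Onn97}.

\begin{thm}[\cite{Bollen15}] \label{thm:BD}
If $\ELS(n)-\OLS(n)$ is non-zero in $K$, then $\OBC_n(K)$ holds.
\end{thm}

For $n \geq 2$ the integer $\ELS(n)-\OLS(n)$ is divisible by $n!$, so in
characteristic $p$ this theorem says nothing once $n \geq p$. Glynn's
congruence makes it applicable for $n=p-1$, and Ercan recently proved
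$\RBC_p(K)$ in characteristic $p$ by a different identity
\cite{ErcanA}. For arbitrary matroids, Montgomery and Sauermann find
$(1-o(1))n$ disjoint transversal bases \cite{MS25}.

The method behind Theorem~\ref{thm:BD} extends to other shapes of
arrays. For an $m \times m$-matrix $A$ of non-negative integers with all
row and column sums equal to $r$, put
\[ c(A):=A! \cdot [X^A] \det(X)^r, \qquad A!:=\prod_{u,v} A_{uv}!, \]
where $[X^A]$ extracts the coefficient of $\prod X_{uv}^{A_{uv}}$. We
call $r$ the \emph{degree} and $m$ the \emph{width} of $A$. A
$0/1$-matrix $A$ is a simple bipartite graph, and then $c(A)$ counts its
ordered decompositions into perfect matchings, each weighted by the
product of the signs of the matchings. For the all-one matrix we get
$\pm(\ELS(r)-\OLS(r))$. If $A$ is simple and the integer $c(A)/r!$ is
non-zero in $K$, then any $m$ bases of $K^r$ can be distributed online
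along the edges of $A$ so that every column receives a basis
\cite[Lemma 7]{ErcanA}.

The common divisors of these counts therefore limit the method. Let
$g_r(m)$ be the greatest common divisor of the numbers $c(A)/r!$ over all
connected simple graphs of degree $r$ and width $m$. Ercan showed that
$g_r(m)$ has a constant value $g_r$ for large $m$, and determined which
primes and squares of primes divide it \cite[Theorem C]{ErcanA}. He also
computed $g_3=4$, $g_4=8$ and $g_5=384$.

\section{Positive characteristic, main results}

Our first result is a new infinite family of cases of Rota's conjecture.

\begin{thm} \label{thm:Online}
Let $p$ be an odd prime and let $K$ be a field of characteristic $p$.
Then $\OBC_{p+1}(K)$ holds. In particular, $\RBC_{p+1}(K)$ holds.
\end{thm}

Here both $\ELS(p+1)-\OLS(p+1)$ and its quotient by $(p+1)!$ vanish in
$K$, so neither of the criteria above applies. Together with
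\cite{Glynn10,ErcanA}, the theorem gives Rota's conjecture in odd
characteristic $p$ in the three dimensions $p-1$, $p$ and $p+1$.

Our second result determines $g_r$ completely. Write $v_p$ for the
$p$-adic valuation. For a prime $p$ and an integer $t \geq 1$ set
\[ o_t:=\max\{0,\ \min\{t,\ r-t(p-1)\}\}, \qquad
e_p(r):=\sum_{t \geq 1} o_t \, v_p(pt). \]
Note that $e_p(r)=0$ for $p>r$. Let $G_r:=\prod_p p^{e_p(r)}$.

\begin{thm} \label{thm:Gcd}
Fix $r \geq 2$.
\begin{enumerate}
\item If $m$ is sufficiently large, then $G_r$ divides $c(A)$ for every
$A$ of degree $r$ and width $m$.
\item For every prime $p$ and every sufficiently large power $m$ of $p$,
there is a connected simple graph $A$ of degree $r$ and width $m$ with
$v_p(c(A))=e_p(r)$.
\end{enumerate}
Consequently, $g_r=G_r/r!$.
\end{thm}

For $r=3,\ldots,7$ the formula gives
\[ g_r=4,\ 8,\ 384,\ 6144,\ 3538944, \]
in agreement with the three known values. The proof also shows that
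$e_2(r)=\binom{r}{2}$. Ercan found this valuation for one family of
cyclic graphs \cite[Proposition 3.1]{ErcanB}. By
Theorem~\ref{thm:Gcd} it is a lower bound for all large graphs.

These results fall short of proving either of the two conjectures in
general, and they give no new case of the Alon--Tarsi conjecture. We
prove Theorem~\ref{thm:Online} in Section~\ref{sec:Online}, and the two
parts of Theorem~\ref{thm:Gcd} in Sections~\ref{sec:Lower}
and~\ref{sec:Upper}. Section~\ref{sec:Open} contains further remarks.

\section{Dimension $p+1$} \label{sec:Online}

We use the forms of Bollen and Draisma from the third row on, and treat
the first two rows separately. Let $e_1,\ldots,e_n$ be the standard
basis. For $Z_1,\ldots,Z_n \in \Wedge^k V$ put
\[ F_k(Z_1,\ldots,Z_n):=\sum_{\pi_{k+1},\ldots,\pi_n \in S_n}
\prod_{i>k} \sgn(\pi_i) \prod_{j=1}^n
\det(Z_j \wedge e_{\pi_{k+1}(j)} \wedge \cdots \wedge e_{\pi_n(j)}). \]
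For any $b_1,\ldots,b_n \in V$ we have
\begin{equation} \label{eq:Step}
\sum_{\pi \in S_n} \sgn(\pi)\, F_{k+1}\big((Z_j \wedge b_{\pi(j)})_j\big)
=\det(b_1,\ldots,b_n)\, F_k(Z_1,\ldots,Z_n).
\end{equation}
Indeed, both sides are alternating and multilinear in the $b_j$, and they
agree on the standard basis. So if $F_k$ is non-zero on the columns built
from the first $k$ rows, then any further basis can be placed so that
$F_{k+1}$ is non-zero. At the end, $F_n \neq 0$ says that all columns are
bases.

From now on let $n=p+1$. Then $F_2$ is invariant under $\mathrm{SL}_n$,
and it is symmetric in its arguments because $n-2$ is even.

\begin{prop} \label{prop:Two}
In characteristic $p$, any two bases of $V$ have orderings
$u_1,\ldots,u_n$ and $v_1,\ldots,v_n$ with
$F_2(u_1 \wedge v_1,\ldots,u_n \wedge v_n) \neq 0$.
\end{prop}

\begin{proof}
We first work over $\ZZ$. With $\sigma,\tau$ running over the
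permutations of $\{3,\ldots,n\}$, consider
\[ \Xi:=\sum_{\sigma,\tau} \sgn(\sigma)\sgn(\tau)\,
F_2\big(Z_1,Z_2,u_{\sigma(3)} \wedge v_{\tau(3)},\ldots,
u_{\sigma(n)} \wedge v_{\tau(n)}\big). \]
This is alternating in $u_3,\ldots,u_n$ and in $v_3,\ldots,v_n$. Hence it
is a multilinear form in $Z_1$, $Z_2$ and the two functionals
\[ \Phi:=\det(\,\cdot \wedge u_3 \wedge \cdots \wedge u_n), \qquad
\Phi':=\det(\,\cdot \wedge v_3 \wedge \cdots \wedge v_n) \]
on $\Wedge^2 V$. The form has integer coefficients and is
$\mathrm{SL}_n$-invariant. It is symmetric in $Z_1,Z_2$, and also in
$\Phi,\Phi'$ because $n-2$ is even.

Since $n \geq 4$, the module $\Sym^2 \Wedge^2 \QQ^n$ is the sum of two
non-isomorphic absolutely irreducible modules. So the space of such forms
is two-dimensional, and
\begin{equation} \label{eq:Xi}
\Xi=\alpha \cdot (\Phi \wedge \Phi')(Z_1 \wedge Z_2)
+\beta \cdot \big(\Phi(Z_1)\Phi'(Z_2)+\Phi(Z_2)\Phi'(Z_1)\big)
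\end{equation}
for certain $\alpha,\beta \in \QQ$. Each of the two forms on the right
takes the value $\pm 1$ at a tuple of coordinate tensors where the other
vanishes. Thus $\alpha,\beta \in \ZZ$, and \eqref{eq:Xi} holds over every
field.

Suppose that $(u_s)_s$ and $(v_t)_t$ are bases, with dual bases $(u^s)_s$
and $(v^t)_t$, and take $Z_j=u_j \wedge v_j$ for $j=1,2$. Up to the
factors $\det(u)$ and $\det(v)$, we have $\Phi=u^1 \wedge u^2$ and
$\Phi'=v^1 \wedge v^2$. With $M_{st}:=u^s(v_t)\,v^t(u_s)$, equation
\eqref{eq:Xi} becomes
\begin{equation} \label{eq:XiM}
\frac{\Xi}{\det(u)\det(v)}=
\alpha \cdot (u^1 \wedge u^2 \wedge v^1 \wedge v^2)
(u_1 \wedge v_1 \wedge u_2 \wedge v_2)+\beta \cdot (M_{21}+M_{12}).
\end{equation}

To find $\alpha$ and $\beta$ modulo $p$, let $N(a,b)$, for $a \neq b$, be
the sum of the signs of the Latin squares whose first row begins with
$1,2$ and whose second row begins with $a,b$. This is the left-hand side
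of \eqref{eq:XiM} for suitable orderings of the standard basis. Hence
\[ N(a,b)=-\alpha\,[\,1,2,a,b \text{ are distinct}\,]
+\beta\,\big([a=2]+[b=1]\big), \]
where a bracket is $1$ if its condition holds and $0$ otherwise. Summing
gives
\[ \sum_{a \neq b} N(a,b)=-\alpha(n-2)(n-3)+2\beta(n-1). \]
Cyclically permuting the $p$ rows $2,\ldots,n$ acts freely on the squares
counted on the left and preserves their signs. So the sum is divisible by
$p$. As $n-1=p$, we get $\alpha \equiv 0 \pmod p$.

Next, $2\beta=N(2,1)$. Up to a factor $\pm 1$ depending only on $n$, the
sign of a Latin square is the product of the signs of the $n$
permutations formed by its symbols \cite{Janssen95}. In a square counted
by $N(2,1)$, the symbols $1$ and $2$ fill the upper left $2 \times 2$
corner, and outside it they form two permutations $\sigma,\tau$ of
$\{3,\ldots,n\}$ that disagree everywhere. The remaining cells form a
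simple graph of degree $p-1$ and width $n$. Glynn's congruence
\cite{Glynn10} says that $c(A) \equiv (-1)^m \pmod p$ for every $A$ of
degree $p-1$ and width $m$. Therefore
\[ 2\beta \equiv \pm\sum_{\sigma,\tau} \sgn(\sigma)\sgn(\tau)
=\pm(p-1)!\,\det(J-I)=\pm(p-1)!\,(p-2) \not\equiv 0 \pmod p, \]
where $J$ and $I$ are the all-one and identity matrices of order $p-1$.

Now take two bases over $K$, and assume that $F_2$ vanishes for all their
orderings. Then so does $\Xi$. By \eqref{eq:XiM}, applied to all
orderings, $M_{st}=-M_{s't'}$ whenever $s \neq s'$ and $t \neq t'$.
Going around three positions in distinct rows and columns gives
$M_{st}=-M_{st}$, so $M=0$ as $p$ is odd. But
$\sum_t M_{st}=u^s(u_s)=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Online}]
Place the first row arbitrarily. When the second row arrives,
Proposition~\ref{prop:Two} pairs its vectors with those of the first row
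so that $F_2 \neq 0$. Since $F_2$ is symmetric, this pairing can be
realised without moving the first row. Place each later row using
\eqref{eq:Step}.
\end{proof}

\section{Divisibility} \label{sec:Lower}

In this section we prove part (1) of Theorem~\ref{thm:Gcd}. The idea is
to view $c(A)$ as one value of a polynomial, and to show that modulo a
high power of $p$ this polynomial has many multiple roots.

Regard $A$ as a directed multigraph on $m$ vertices, with $A_{uv}$
distinguishable arcs from $u$ to $v$. A \emph{transition system} $\tau$
consists of a bijection, at every vertex, from the incoming arcs to the
outgoing arcs. It splits the arcs into circuits, and we write
$\cyc(\tau)$ for their number. The \emph{circuit partition polynomial},
a form of Martin's polynomial \cite{LasVergnas83}, is
\[ j_A(x):=\sum_\tau x^{\cyc(\tau)} \in \ZZ[x]. \]
In $\det(I-X)^{-x}=\exp(x\sum_{k \geq 1} \tr(X^k)/k)$, replace $X_{uv}$
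by a sum of variables, one for each arc from $u$ to $v$. The coefficient
of the product of all these variables gives the standard identity
$j_A(x)=A!\,[X^A]\det(I-X)^{-x}$. At $x=-r$ the monomial $X^A$ has the
top degree $mr$, so
\begin{equation} \label{eq:cj}
c(A)=\pm j_A(-r).
\end{equation}

Fix a prime $p$. We colour the arcs with $b$ \emph{even} and $a$
\emph{odd} colours, as in the mixed partition functions of \cite{Regts21}.
For such a colouring $\kappa$, put
\[ w(\kappa):=\sum_\tau (-1)^{\text{number of circuits of odd colour}}, \]
summed over the transition systems whose circuits are monochromatic.

\begin{lm} \label{lm:Colour}
If $a+(p-1)b<r$, then $p^m$ divides $w(\kappa)$.
\end{lm}

\begin{proof}
Assume that $w(\kappa) \neq 0$. Then each colour has equal in-degree and
out-degree at every vertex, and $w(\kappa)$ is a product of one factor
per colour. An odd colour has out-degree at most $1$ everywhere, since
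otherwise exchanging two of its transitions at a fixed vertex is a
sign-reversing involution. So at every vertex some even colour has
out-degree at least $p$. The factor of an even colour is the product of
the factorials of its out-degrees, so every vertex contributes a factor
$p$.
\end{proof}

\begin{lm} \label{lm:Taylor}
For $t \geq 1$ and $0 \leq i<o_t$, the coefficient of $(x-x_t)^i$ in the
expansion of $j_A$ around $x_t:=tp-r$ is divisible by $p^m$.
\end{lm}

\begin{proof}
The coefficient is $\sum_\tau \binom{\cyc(\tau)}{i} x_t^{\cyc(\tau)-i}$.
Order the arcs linearly, and name a circuit by its least arc. It suffices
to fix arcs $f_1<\cdots<f_i$ and show that $p^m$ divides
\begin{equation} \label{eq:Marked}
\sum_\tau x_t^{\cyc(\tau)-i},
\end{equation}
where $\tau$ runs over the transition systems in which $f_1,\ldots,f_i$
are the least arcs of $i$ circuits.

Take $b_0:=\max\{0,x_t\}$ even and $a_0:=\max\{0,-x_t\}$ odd colours, so
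that $b_0-a_0=x_t$. For each $k \leq i$ add one even colour $k^+$ and one
odd colour $k^-$. Call a colouring \emph{allowed} if, for each $k$, the
arc $f_k$ has colour $k^+$, and $k^+$ and $k^-$ occur only on arcs
$\geq f_k$.

We claim that \eqref{eq:Marked} is the sum of $w(\kappa)$ over the allowed
colourings. Fix any $\tau$, and sum over the colours of its circuits. A
circuit containing no $f_k$ contributes $b_0-a_0=x_t$, because each pair
$k^\pm$ is either forbidden on it or cancels. A circuit containing $f_k$
contributes $1$ if $f_k$ is its least arc and it contains no other $f_l$,
and it contributes $0$ otherwise. This proves the claim.

We have used $a=a_0+i$ odd and $b=b_0+i$ even colours. If $tp \leq r$,
then $a+(p-1)b=r-p(t-i)$. If $tp>r$, then $a+(p-1)b=r-p(r-t(p-1)-i)$.
Both are less than $r$ since $i<o_t$, so Lemma~\ref{lm:Colour} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Gcd}(1)]
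Let $S(x):=\prod_{t \geq 1}(x-x_t)^{o_t}$, a monic polynomial of degree
$d:=\sum_t o_t$. Divide with remainder in $\ZZ[x]$:
\begin{equation} \label{eq:Division}
j_A=SQ+R, \qquad \deg R<d.
\end{equation}
The $d$ Taylor coefficients in Lemma~\ref{lm:Taylor} are the same for $R$
as for $j_A$. They are obtained from the coefficients of $R$ by a
confluent Vandermonde matrix, whose determinant $\Delta$ is a non-zero
integer depending only on $r$ and $p$. Hence
$R \equiv 0 \pmod{p^{m-v_p(\Delta)}}$ coefficientwise, for
$m \geq v_p(\Delta)$. Moreover $S(-r)=\prod_t(-tp)^{o_t}$ has valuation
$e_p(r)$. By \eqref{eq:cj}, $p^{e_p(r)}$ divides $c(A)$ for large $m$.
Only the finitely many primes $p \leq r$ occur in $G_r$.
\end{proof}

Since $S \equiv (x+r)^d \pmod p$, the same argument gives a criterion for
equality. For large $m$,
\begin{equation} \label{eq:Criterion}
v_p(c(A))=e_p(r) \iff
j_A \bmod p \text{ has a zero of order exactly } d \text{ at } x=-r.
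\end{equation}
Indeed, both statements say that $p \nmid Q(-r)$.

\section{Sharpness} \label{sec:Upper}

For a list $s=(s_1,\ldots,s_r)$ of \emph{shifts} in $\ZZ/m\ZZ$, the
\emph{circulant} $A(s)$ has one arc $u \to u+s_i$ for each
$u \in \ZZ/m\ZZ$ and each $i$. It is simple if the shifts are distinct,
and it is connected as a bipartite graph if $0$ and $1$ are among them.
We first attain the bound with a circulant that has multiple arcs, and
then separate those arcs.

Assume for now that $p \leq r$. Let $\lambda=(\lambda_1,\ldots,\lambda_q)$
be the partition formed by the positive numbers among
$\lambda_i:=r-i(p-1)$, $i \geq 1$. Put $N:=|\lambda|$,
$\lambda_{q+1}:=0$, and $d_i:=\lambda_i-\lambda_{i+1} \leq p-1$ for
$1 \leq i \leq q$. Also put $d_0:=p-1$. For $m>q$, let $A_0$ be the
circulant in which the shift $i$ has multiplicity $d_i$, for
$0 \leq i \leq q$. It has degree $r$.

We study $A_0$ through a transfer operator. For $p=2$ such an operator
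was analysed, by other means, in \cite[Section 3]{ErcanB}. Let $M^\lambda$
be the permutation module of $S_N$ on the $\lambda$-tabloids, that is, on
ordered partitions of $\{1,\ldots,N\}$ into rows of sizes
$\lambda_1,\ldots,\lambda_q$; see \cite{James78}. A \emph{move} takes
$d_i$ points from row $i$ for each $i$, makes these $\lambda_1$ points the
new first row, and makes what is left of row $i$ the new row $i+1$. Let
$T$ be the endomorphism of $M^\lambda$ that sends a tabloid to the sum of
the results of all moves. Write
$M^\lambda \otimes \QQ=\bigoplus_\mu S^\mu \otimes H_\mu$ with $S^\mu$ the
Specht modules, and let $T_\mu$ be the operator induced by $T$ on $H_\mu$.

\begin{lm} \label{lm:Eigen}
The operator $T_\lambda$ is the scalar $\pm 1$. For $\mu \neq \lambda$,
all eigenvalues of $T_\mu$ have positive $p$-adic valuation.
\end{lm}

\begin{proof}
The space $H_\lambda$ is one-dimensional. So $T_\lambda$ is the
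coefficient of the tabloid $\{Y\}$ in $Te_Y$, where
$e_Y=\sum_\sigma \sgn(\sigma)\{\sigma Y\}$ is the polytabloid of a tableau
$Y$, and $\sigma$ runs over the column stabiliser. A move leads from
$\{\sigma Y\}$ to $\{Y\}$ exactly when row $i$ of $\sigma Y$ contains row
$i+1$ of $Y$ for all $i$. Only one $\sigma$ does this, namely the one
that rotates every column upwards. Thus $T_\lambda=\pm 1$.

Let $E:=\End_{\ZZ_pS_N}(M^\lambda \otimes \ZZ_p)$, where $\ZZ_p$ denotes
the $p$-adic integers. An element of $E$ is a matrix indexed by pairs of
tabloids, whose entries depend only on the $q \times q$-matrix of
intersection sizes of their rows. Call a pair \emph{coarse} if one of
these sizes is at least $p$, or equivalently, if some $p$-cycle fixes
both tabloids. Let $\mathcal I \subseteq E/pE$ consist of the matrices
that vanish at all coarse pairs. The following three facts hold.

First, $\mathcal I$ is a two-sided ideal. Indeed, an entry of a product
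at a coarse pair is a sum over intermediate tabloids. A $p$-cycle fixing
the pair permutes the terms, and each fixed term vanishes if one factor
lies in $\mathcal I$.

Second, $T^q \bmod p$ lies in $\mathcal I$. An entry of $T^q$ counts
sequences of $q$ moves, and a $p$-cycle fixing the first and last tabloid
acts on these sequences. In a fixed sequence, the $p$ points of the cycle
are always in a common row. A move takes at most $p-1$ points from any
row, so these points are never taken. They would then descend one row in
each of $q$ moves, which is impossible.

Third, $\dim \mathcal I \leq 1$. Consider a $q \times q$-matrix with row
and column sums $\lambda$ and entries in $\{0,\ldots,p-1\}$. Let
$i+j=q$ with $i,j \geq 1$. The sum of its upper left $i \times j$-block
minus the sum of its lower right $(q-i) \times (q-j)$-block is
\[ \sum_{k=1}^i (\lambda_k-\lambda_{j+k})=ij(p-1). \]
So the first block consists of entries $p-1$ and the second is zero. This
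fixes all entries off the antidiagonal, and the row sums fix the rest.
Hence all non-coarse pairs have the same intersection matrix.

Now let $\epsilon:=\lim_k T^{k!} \in E$. This is an idempotent, and its
rank $\rho_\mu$ on $H_\mu \otimes \QQ_p$ is the number of eigenvalues of
$T_\mu$ that are $p$-adic units. The $\ZZ_p$-module $\epsilon E\epsilon$
is a direct summand of $E$, of rank $\sum_\mu \rho_\mu^2$. By the first
two facts its reduction modulo $p$ lies in $\mathcal I$, so by the third
$\sum_\mu \rho_\mu^2 \leq 1$. Since $\rho_\lambda=1$, all other $\rho_\mu$
are zero.
\end{proof}

\begin{prop} \label{prop:Multi}
For all large $m$ we have $v_p(c(A_0))=e_p(r)$.
\end{prop}

\begin{proof}
Let $A'$ be $A_0$ without its loops. Adding a loop at a vertex of
out-degree $k$ multiplies the circuit partition polynomial by $x+k$. Hence
$j_{A_0}(-r)=\pm((p-1)!)^m j_{A'}(-r)$. Note that $(p-1)!$ and $A'!$ are
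both prime to $p$.

For a positive integer $b$, the number $j_{A'}(b)$ is the sum of
$w(\kappa)$ over the colourings with $b$ even colours. Let
$\gamma_{u,i} \in \NN^b$ record how often each colour occurs on the $d_i$
arcs from $u$ to $u+i$. Grouping the colourings by these vectors, and
using multi-index notation, gives
\[ \frac{j_{A'}(b)}{A'!}=\sum_\gamma \prod_u
\frac{(\gamma_{u,1}+\cdots+\gamma_{u,q})!}
{\gamma_{u,1}!\cdots\gamma_{u,q}!}, \]
where $\gamma$ is subject to $|\gamma_{u,i}|=d_i$ and
$\sum_i \gamma_{u,i}=\sum_i \gamma_{u-i,i}$ for all $u$.

The right-hand side is the trace of the $m$-th power of the operator
\[ \bigotimes_{i=1}^q y^{\eta_i} \mapsto
\sum_{|\gamma_i|=d_i} \prod_{i=1}^q \binom{\eta_i}{\gamma_i} \cdot
y^{\gamma_1+\cdots+\gamma_q} \otimes y^{\eta_1-\gamma_1} \otimes \cdots
\otimes y^{\eta_{q-1}-\gamma_{q-1}} \]
on $\bigotimes_i \Sym^{\lambda_i}\QQ^b$. To see this, let the $i$-th factor
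record the arcs that left the vertex $i$ steps ago and have not yet
arrived. The binomial coefficients met during the lifetime of one factor
multiply to the multinomial coefficient above.

This operator is natural in $\QQ^b$, and on the multilinear part for $b=N$
it is $T$. By Schur--Weyl duality and the hook-content formula,
\[ \frac{j_{A'}(x)}{A'!}=\sum_\mu \tr(T_\mu^m)\, s_\mu(x), \qquad
s_\mu(x):=\prod_{(i,j) \in \mu} \frac{x+j-i}{h_\mu(i,j)}, \]
where $h_\mu$ denotes hook length. This holds for all positive integers
$x$, and hence as an identity of polynomials. By Lemma~\ref{lm:Eigen}, the
terms with $\mu \neq \lambda$ tend to $0$ $p$-adically at $x=-r$ as
$m \to \infty$. The remaining term is $\pm s_\lambda(-r)$, which is
non-zero because $j-i<r$ in every cell of $\lambda$.

The first-column hook lengths of $\lambda$ are
$\lambda_q,\lambda_q+p,\ldots,\lambda_q+(q-1)p$, with $0<\lambda_q<p$. So
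$\lambda$ is a $p$-core, and none of its hook lengths is divisible by $p$.
A numerator $-r+j-i$ is divisible by $p$ exactly when it equals $-tp$ for
some $t \geq 1$. For given $t$, the condition
$1 \leq j \leq \lambda_i$ on such a cell reads $tp-r<i \leq t$, and $o_t$
positive integers $i$ satisfy it. Thus $v_p(s_\lambda(-r))=e_p(r)$, and
\eqref{eq:cj} finishes the proof.
\end{proof}

For $p=2$ the partition $\lambda$ is the staircase $(r-1,\ldots,1)$, which
is self-conjugate. Then $|s_\lambda(-r)|=s_\lambda(r)=2^{\binom r2}$ by
Weyl's dimension formula, so $e_2(r)=\binom r2$.

\begin{proof}[Proof of Theorem~\ref{thm:Gcd}(2)]
Let $p$ be any prime and let $m$ be a power of $p$. The group $\ZZ/m\ZZ$
acts on the transition systems of a circulant $A(s)$ and preserves their
numbers of circuits. Every non-trivial orbit has size divisible by $p$. A
fixed transition system is given by a permutation $\sigma \in S_r$ of the
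$r$ kinds of arcs. A cycle $C$ of $\sigma$, with total shift
$s(C):=\sum_{i \in C} s_i$, produces $\gcd(s(C),m)$ circuits. Therefore
\begin{equation} \label{eq:Fixed}
j_{A(s)}(x) \equiv \sum_{\sigma \in S_r} \ \prod_{C \text{ cycle of } \sigma}
x^{\gcd(s(C),m)} \pmod p.
\end{equation}

If $p>r$, take $s=(0,1,\ldots,r-1)$. All exponents in \eqref{eq:Fixed} are
powers of $p$, so by Fermat's little theorem
\[ j_{A(s)}(-r) \equiv \sum_{\sigma \in S_r} (-r)^{\cyc(\sigma)}
=\pm r! \not\equiv 0 \pmod p, \]
as required.

If $p \leq r$, start from $A_0$ and replace the $d_i$ copies of the shift
$i$ by the shifts $i+km/p$ with $0 \leq k<d_i$. For $m/p>q$, this gives a
connected simple circulant $A_1$. Each $s(C)$ has changed by a multiple of
$m/p$. So $\gcd(s(C),m)$ can only have changed from one of the values
$m/p$ and $m$ to the other. Modulo $p$, both $x^{m/p}$ and $x^m$ are
congruent to $-r$ modulo $(x+r)^{m/p}$. By \eqref{eq:Fixed},
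\[ j_{A_1} \equiv j_{A_0} \pmod{p,\ (x+r)^{m/p}}. \]
For large $m$, Proposition~\ref{prop:Multi} and \eqref{eq:Criterion} show
that $j_{A_0} \bmod p$ vanishes to order exactly $d$ at $-r$. Once
$m/p>d$, the same holds for $j_{A_1}$. Applying \eqref{eq:Criterion} again
gives $v_p(c(A_1))=e_p(r)$.
\end{proof}

Finally, $g_r(m)=g_r$ for all large $m$ by \cite[Theorem C]{ErcanA}.
Part (1) gives $v_p(r!\,g_r) \geq e_p(r)$ for every prime $p$, and part
(2) gives the reverse inequality. Hence $g_r=G_r/r!$.

\section{Further remarks} \label{sec:Open}

First, for primes that are not too small, the argument of
Section~\ref{sec:Lower} already applies to the square array.

\begin{prop}
Let $r=n \leq p(p-1)$. Then $p^{e_p(n)}$ divides $\ELS(n)-\OLS(n)$.
\end{prop}

\begin{proof}
Here $o_t>0$ implies $t<p$, and $o_t \leq n/p$ for all $t$. So
$e_p(n)=d \leq n$. Take for $A$ the all-one matrix of width $m=n$, and
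substitute $x=-n+py$ in \eqref{eq:Division}. As a polynomial in $y$, the
remainder $R$ has integer coefficients, and its Taylor coefficients of
order less than $o_t$ at $y=t$ are divisible by $p^n$. The relevant nodes
$t$ are distinct modulo $p$, so the confluent Vandermonde determinant is
prime to $p$. Hence $p^n$ divides the value of $R$ at $y=0$. Since $p^d$
divides $S(-n)$, it divides $j_A(-n)$.
\end{proof}

Second, the numbers $c(A)$ of degree $r$ and width $m$ are, up to sign,
the inner products of polytabloids of the rectangular shape $(m^r)$. The
matrix $A$ records the intersection sizes of the columns of the two
tableaux. The greatest common divisor of these inner products is studied
in \cite[Section 10]{James78}, and it is bounded in terms of $r$ in
\cite{ErcanA}. By Theorem~\ref{thm:Gcd}(1) and
Proposition~\ref{prop:Multi}, it equals $G_r$ for all large $m$. For the
primes $p>r$ one uses $c(rI)=(r!)^m$.

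Third, the formula gives $e_p(r)=v_p(r!)$ exactly when $r \leq 2p-2$, which
recovers Ercan's criterion for $p$ to divide $g_r$. In that range, the
signed count of a square array vanishes modulo $p$ although the counts of
some wider arrays do not. Theorem~\ref{thm:Online} shows that this
vanishing can be overcome for $n=p+1$. Its proof relies on the form $\Xi$
lying in a two-dimensional space, and we do not know how to continue to
larger $n$.

\begin{prb}
Does $\RBC_n(K)$ hold in characteristic $p$ for all $n$ with
$p+2 \leq n \leq 2p-2$?
\end{prb}

By Bertrand's postulate, a positive answer would prove Rota's conjecture
for regular matroids of every rank, and in particular for spanning trees.

\end{document}
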